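# The optimal bound on the failure of tensor rank additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G(e)$ be the largest value of $r(T)+r(S)-r(T\oplus S)$ over real or complex third-order tensors, where the rank of $T$ exceeds its largest flattening rank by at most $e$. J. Li proved $G(e)\le e-\sqrt e+O(1)$ and asked whether this can be improved. We show that
$$G(e)=e-e^{1/2}-\sqrt2\,e^{1/4}+O(1).$$
We also find the asymptotically optimal bounds in terms of dimension and of rank. The lower bounds come from a general theorem: every tensor $T$ has a partner $S$ with $r(T\oplus S)\le r(S)+d_1+d_2+d_3-\operatorname{sr}(T)$, where the $d_j$ are the flattening ranks of $T$ and $\operatorname{sr}$ is slice rank.

## 1. Introduction

Throughout, $\mathbb F=\mathbb R$ or $\mathbb C$, and tensors have order three. Write $r(T)$ for the rank of $T$ and $d_1(T),d_2(T),d_3(T)$ for its flattening ranks. Put
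$$d(T)=\max_j d_j(T),\qquad \operatorname{ex}(T)=r(T)-d(T),\qquad \Delta(T,S)=r(T)+r(S)-r(T\oplus S).$$
Let $M(p,q,s)$ be the maximum rank in $\mathbb F^p\otimes\mathbb F^q\otimes\mathbb F^s$. With $S$ unrestricted, define
$$G(e)=\max_{\operatorname{ex}(T)\le e}\Delta(T,S),\qquad H(d)=\max_{d(T)\le d}\Delta(T,S),\qquad D(k)=\max_{r(T)=k}\Delta(T,S).$$

### Previous results

Strassen conjectured that $\Delta$ always vanishes. Shitov [Sh] disproved this; see also [BF]. His construction gives unbounded gaps, but it enlarges both summands, so neither can be prescribed.

Building on [BPR] and [Ru], Li [Li, Theorem 3.1] proved that $G(4)=0$ and
$$G(e)\le e-\max\Big\{4,\ \Big\lceil\tfrac{\sqrt{4e+1}-1}{2}\Big\rceil\Big\}\qquad(e\ge5).\tag{1}$$
From this Li deduced $H(d)\le d^2/2$ and $D(k)\le k-(1+\sqrt2-o(1))\sqrt k$. Open Problem 8.1 of [Li] asks whether (1) can be improved, and whether $H(d)$ is subquadratic.

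Buczyński and Michałek [BM, Theorem 1.1] have since proved, for fixed $a,b,c>0$, that
$$M(\lfloor an\rfloor,\lfloor bn\rfloor,\lfloor cn\rfloor)=\frac{abc}{a+b+c}\,n^2+O_{a,b,c}(n^{3/2}).\tag{2}$$
With (1), this gives $H(d)\le d^2/3+O(d^{3/2})$ and $D(k)\le k-(1+\sqrt3-o(1))\sqrt k$. To my knowledge these bounds and (1) are the best available, and no matching lower bounds were known.

### New results

**Theorem 1.** Over $\mathbb R$ and over $\mathbb C$:

(a) $G(e)=e-e^{1/2}-\sqrt2\,e^{1/4}+O(1)$. Moreover, for every $e\ge5$,
$$e-1-\Big\lceil\sqrt e+\sqrt{2\sqrt e+1}\,\Big\rceil\ \le\ G(e)\ \le\ e-\Big\lceil\tfrac{\sqrt{4e+1}+1}{2}\Big\rceil .$$

(b) $H(d)\ge\lceil d^3/(3d-2)\rceil-2d$. Hence $H(d)=d^2/3+O(d^{3/2})$.

(c) $D(k)=k-(2\sqrt3+o(1))\sqrt k$.

Part (a) improves (1) for every $e\ge13$, by an amount that tends to infinity, and is optimal up to an additive constant. Part (b) answers Li's question on subquadratic growth in the negative.

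Define the *marginal rank*
$$\mu(T)=\min_S\big(r(T\oplus S)-r(S)\big),$$
so that $\max_S\Delta(T,S)=r(T)-\mu(T)$. The *slice rank* $\operatorname{sr}(T)$ of $T\in A\otimes B\otimes C$ is the least value of $\dim A'+\dim B'+\dim C'$ over subspaces with
$$T\in A'\otimes B\otimes C+A\otimes B'\otimes C+A\otimes B\otimes C'.$$

**Theorem 2.** Every tensor $T$ satisfies $\mu(T)\le d_1(T)+d_2(T)+d_3(T)-\operatorname{sr}(T)$.

For example, the $n\times n$ matrix multiplication tensor has slice rank $n^2$ [BCC], so its marginal rank is at most $2n^2$. For $n=3$ its rank is at least $19$ [Bl]. Thus $3\times3$ matrix multiplication is a summand of a counterexample to Strassen's conjecture.

Theorem 2 is sharp for general cubical tensors. Here "general" means outside a proper algebraic subset.

**Theorem 3.** (a) For $n\ge5$, a general $n\times n\times n$ tensor has $\mu(T)=2n$.

(b) Every tensor satisfies $\frac23\psi(T)\le\mu(T)\le\psi(T)$, where
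$$\psi(T)=\min_{T=T'+T''}\big(r(T')+d_1(T'')+d_2(T'')+d_3(T'')\big).$$

We also show $G(7)\ge1$, so Li's range of guaranteed additivity, $e\le4$, cannot be extended beyond $e\le 6$. We do not decide the cases $e=5,6$, and we do not treat symmetric rank.

## 2. Three lemmas on rank

The first lemma is the classical substitution method.

**Lemma 4.** Let $A\subseteq\hat A$ and $Y\in\hat A\otimes B\otimes C$. Suppose the image of $Y$ in $(\hat A/A)\otimes(B\otimes C)$ has matrix rank $n$. Then some projection $\hat A\to A$ maps $Y$ to a tensor of rank at most $r(Y)-n$.

*Proof.* In a shortest decomposition of $Y$, some $n$ of the first factors are independent modulo $A$. Choose a projection that kills them. ∎

We use the splitting theorem of Lovitz and Petrov [LP]. It states that if a family of at least two nonzero rank-one tensors is connected as a linear matroid, and its $j$-th factors span $\delta_j$ dimensions, then the family spans at least $\delta_1+\delta_2+\delta_3-2$ dimensions.

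**Lemma 5.** Let $x_1,\dots,x_n$ be rank-one tensors whose factors are linearly independent in each mode. If $\sum x_i$ is written as a sum of at most $n+c$ rank-one tensors $z_j$, then all but at most $2c$ of the $x_i$ occur among the $z_j$.

*Proof.* Discard zero terms, and split the family consisting of the $x_i$ and the $-z_j$ into connected components. Their spans form a direct sum, so each component sums to zero.

Consider a component with $s$ of the $x_i$ and $t$ of the $-z_j$. It spans at most $s+t-1$ dimensions, so $s+t-1\ge3s-2$, that is, $t\ge2s-1$. Either $s=t=1$, in which case $x_i=z_j$, or $t-s\ge s/2$. Summing $t-s$ over all components gives the claim. ∎

**Lemma 6.** Let $P_j\subseteq V_j$ and $Z\in P_1\otimes P_2\otimes P_3$. For $i\le n$ let $x_i=x_{i1}\otimes x_{i2}\otimes x_{i3}$ with $x_{ij}\in V_j$. Let $\delta_j$ be the dimension of the span of $x_{1j},\dots,x_{nj}$ in $V_j/P_j$. Then
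$$r\Big(Z+\sum_i x_i\Big)\ge r(Z)+\delta_1+\delta_2+\delta_3-2n.$$

*Proof.* Let $Y=Z+\sum_i x_i$ and $Y'=Y-x_n$. Put $H_j=P_j+\operatorname{span}\{x_{ij}:i<n\}$, and let $c$ be the number of modes $j$ with $x_{nj}\notin H_j$. By induction on $n$ it suffices to show $r(Y)\ge r(Y')+c-2$.

For $c\le1$ this follows from subadditivity. For $c=2$, a projection onto some $H_j$ that kills $x_{nj}$ maps $Y$ to $Y'$. For $c=3$, apply Lemma 4 in the first mode, and then apply such a projection in the second mode. ∎

## 3. A partner for every tensor

Let $S_0\in V_1\otimes V_2\otimes V_3$, and let $U_1\subseteq V_2\otimes V_3$, $U_2\subseteq V_1\otimes V_3$, $U_3\subseteq V_1\otimes V_2$ be subspaces. A *modification* of $S_0$ is an element of
$$S_0+V_1\otimes U_1+V_2\otimes U_2+V_3\otimes U_3,$$
with the factors placed in their natural order.

The next lemma is a form of Shitov's reduction to rank-one slices [Sh], which he proves by cloning. We give a different, short proof that also applies to real rank.

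**Lemma 7.** Suppose every modification of $S_0$ has rank at least $\rho\ge 1$. Then the $V_j$ and $U_j$ can be enlarged so that each $U_j$ is spanned by rank-one matrices and every modification still has rank at least $\rho$.

*Proof.* Fix $w\in U_1$. We enlarge $V_2,V_3$ and add to $U_1$ rank-one matrices whose span contains $w$, preserving the hypothesis. Doing this in turn for bases of the three original spaces $U_j$ proves the lemma.

Write $w=\sum_{j\le\ell}y_j\otimes z_j$ with $\ell=\operatorname{rank}w$. Put
$$h=\rho+2\ell,\qquad t=2h+3,\qquad k=t^2.$$
Adjoin new independent vectors $y_{\ell+1},\dots,y_k$ to $V_2$ and $z_{\ell+1},\dots,z_k$ to $V_3$, obtaining $\tilde V_2$ and $\tilde V_3$. Let $X$ be a real $k\times k$ matrix whose entries are algebraically independent over $\mathbb Q$. Set
$$b_i=\sum_jX_{ji}\,y_j,\qquad c_i=\sum_j(X^{-1})_{ij}\,z_j .$$
Then
$$w=\sum_{i\le k}b_i\otimes c_i-\sum_{j>\ell}y_j\otimes z_j.$$
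Add all these rank-one matrices to $U_1$.

A new modification has the form
$$Y=Y_0+\sum_{i\le k}p_i\otimes b_i\otimes c_i-\sum_{j>\ell}q_j\otimes y_j\otimes z_j,$$
where $p_i,q_j\in V_1$ and $Y_0\in S_0+V_1\otimes U_1+\tilde V_2\otimes U_2+\tilde V_3\otimes U_3$, with the old $U_1$. Suppose $r(Y)<\rho$. Put $q_j=0$ for $j\le\ell$.

*Claim: there are no $t$-element sets $I,J$ with $p_i\ne q_j$ for all $i\in I$ and $j\in J$.*

Choose $\theta\in V_1^*$ taking distinct values on distinct vectors among the $p_i,q_j$. Let $P=\operatorname{diag}(\theta p_i)$ and $Q=\operatorname{diag}(\theta q_j)$. The tensor $Y_0$ vanishes in $V_1\otimes(\tilde V_2/V_2)\otimes(\tilde V_3/V_3)$. Hence $XPX^{-1}-Q$, with its first $\ell$ rows and columns deleted, has rank less than $\rho$. Therefore
$$XP-QX=\big(X_{ji}(\theta p_i-\theta q_j)\big)_{j,i}$$
has rank at most $h$. If $I,J$ existed, factor its $J\times I$ submatrix as a product of a $t\times h$ and an $h\times t$ matrix. The $t^2$ corresponding entries of $X$ would then lie in a field generated by $2th+2t<t^2$ numbers. This contradiction proves the claim.

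By the claim, at least $k-t+1>t(t-1)$ of the $q_j$ lie in $\{p_1,\dots,p_t\}$. So some vector $p$ equals $q_j$ for at least $t$ indices $j$. By the claim, $I=\{i:p_i\ne p\}$ has fewer than $t$ elements. Thus at least $t$ of the $p_i$ equal $p$, and so $J=\{j:q_j\ne p\}$ also has fewer than $t$ elements. Now
$$Y=Y_0+p\otimes w+\sum_{i\in I}(p_i-p)\otimes b_i\otimes c_i-\sum_{j\in J,\,j>\ell}(q_j-p)\otimes y_j\otimes z_j .$$

The vectors $b_i$ and $y_j$ in the last two sums are independent modulo $V_2$, because $k\ge\ell+2t$ and all minors of $X$ are nonzero. Apply a projection $\tilde V_2\to V_2$ that kills them, and any projection $\tilde V_3\to V_3$. This maps $Y$ to an old modification of rank less than $\rho$, a contradiction. ∎

### Proof of Theorem 2

We may assume $0\ne T\in A\otimes B\otimes C$, where the three spaces have dimensions $d_j=d_j(T)$. Put
$$r=r(T),\qquad R=42r^2,\qquad \varphi=d_1+d_2+d_3-\operatorname{sr}(T).$$

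**Step 1: an identity.** Split each term of a shortest decomposition into $42r$ equal parts. This gives
$$T=\sum_{i=1}^R a_i\otimes b_i\otimes c_i,$$
where the indices form $r$ groups of size $42r$ and the triple $(a_i,b_i,c_i)$ is constant on each group.

Let $V$ be spanned by $v_1,\dots,v_R$, subject only to the relations that the $v_i$ in each group sum to zero. Thus $\dim V=R-r$. Put $S_0=\sum_i v_i^{\otimes3}$.

As in Schönhage's border rank identity [Sc], the relations cancel the terms that are linear in the $v_i$. In $(A\oplus V)\otimes(B\oplus V)\otimes(C\oplus V)$ we get
$$\sum_i(a_i+v_i)\otimes(b_i+v_i)\otimes(c_i+v_i)=T+S_0+\sum_i\big(a_i\otimes v_i\otimes v_i+v_i\otimes b_i\otimes v_i+v_i\otimes v_i\otimes c_i\big).\tag{3}$$
Take $V_1=V_2=V_3=V$ and
$$U_1=\Big\{\sum_i\alpha(a_i)\,v_i\otimes v_i:\alpha\in A^*\Big\}.$$
Define $U_2$ and $U_3$ in the same way from the $b_i$ and the $c_i$.

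**Step 2: every modification $Y$ of $S_0$ has rank at least $R-\varphi$.** There are linear maps $L_1:A\to V$, $L_2:B\to V$, $L_3:C\to V$ such that $Y-S_0$ is the last sum in (3) with $a_i,b_i,c_i$ replaced by their images. Put $Z=(L_1\otimes L_2\otimes L_3)T$. By (3),
$$Y=\sum_i x_i-Z,\qquad x_i=(v_i+L_1a_i)\otimes(v_i+L_2b_i)\otimes(v_i+L_3c_i).$$
Let $P_j=\operatorname{im}L_j$ and $k_j=\dim P_j\le r$. Fix a shortest decomposition of $Y$. It has at most $R+r$ terms.

In each mode the factors of the $x_i$ span $V/P_j$, which has dimension at least $R-2r$. So there is a set $J$ of at least $R-6r$ indices on which the factors are independent in all three modes. The equation
$$\sum_{i\in J}x_i=Y+Z-\sum_{i\notin J}x_i$$
expresses its left side as a sum of at most $R+8r\le|J|+14r$ rank-one tensors. At most $7r$ of these do not come from $Y$.

By Lemma 5, for all but at most $6r+28r+7r=41r$ indices $i$, we have $i\in J$ and $x_i$ is a term of the chosen decomposition of $Y$. Each group therefore contains such an index. Pick one from each group and subtract these $r$ distinct terms from $Y$. The result $Y'$ has $r(Y')\le r(Y)-r$.

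The remaining $R-r$ vectors $v_i$ form a basis of $V$. Lemma 6, applied to $Y'$ with $\delta_j=R-r-k_j$, gives
$$r(Y)\ge R+r(Z)-k_1-k_2-k_3 .$$
Lift a shortest decomposition of $Z\in P_1\otimes P_2\otimes P_3$ to $A\otimes B\otimes C$. Its sum differs from $T$ by an element of $\ker(L_1\otimes L_2\otimes L_3)$. Hence
$$\operatorname{sr}(T)\le r(Z)+\sum_j(d_j-k_j).$$
The last two inequalities give $r(Y)\ge R-\varphi$.

**Step 3: the partner.** Enlarge the $V_j$ and $U_j$ by Lemma 7, with $\rho=R-\varphi$. Choose a basis $(w_{js})_s$ of rank-one matrices for each $U_j$, and let $n=\sum_j\dim U_j$. Adjoin new independent vectors $g_{js}$ to $V_j$ and define
$$S=S_0+\sum_{j,s}g_{js}\otimes w_{js},$$
with $g_{js}$ placed in mode $j$.

Applying Lemma 4 in each mode turns $S$ into a modification of $S_0$ of rank at most $r(S)-n$. So $r(S)\ge n+R-\varphi$.

The last sum in (3) equals $\sum_{j,s}h_{js}\otimes w_{js}$ for suitable $h_{1s}\in A$, $h_{2s}\in B$, $h_{3s}\in C$. Thus $T\oplus S$ is the left side of (3) plus $\sum_{j,s}(g_{js}-h_{js})\otimes w_{js}$. Consequently
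$$r(T\oplus S)\le R+n\le r(S)+\varphi .\qquad∎$$

### General tensors

We use two standard facts [ST]. The complex tensors of slice rank less than $u$ form a Zariski closed set, and the diagonal tensor of size $u$ has slice rank $u$. Also, real rank and real slice rank are at least their complex counterparts.

**Corollary 8.** Suppose $1\le u\le p\le\min(k,u^2)$ and $(k-1)(p+2u-2)<pu^2$. Then some tensor $T$ has $r(T)=k$, $d(T)=p$ and $\mu(T)\le p+u$.

*Proof.* Take a sum of $k$ general rank-one tensors in $\mathbb F^p\otimes\mathbb F^u\otimes\mathbb F^u$. By the assumed inequality, the $(k-1)$-st secant variety of the Segre variety is not the whole space. It is therefore strictly contained in the $k$-th, and $r(T)=k$.

Since $p\le\min(k,u^2)$, we have $d(T)=p$. Our family contains the diagonal tensor of size $u$, so $\operatorname{sr}(T)\ge u$. Apply Theorem 2. ∎

Taking $p=u=6$ and $k=13$ gives $G(7)\ge1$.

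## 4. Lower bounds on marginal rank

Substitution in two modes is compatible with direct sums, as observed by Landsberg and Michałek [LM]. We combine it with the matroid union theorem [Ox]. For matroids on one ground set with rank functions $\rho_j$, that theorem says that the largest union of independent sets, one from each matroid, has size $\min_I\big(|I^c|+\sum_j\rho_j(I)\big)$.

**Lemma 9.** Every tensor has a decomposition $T=\sum_i a_{i1}\otimes a_{i2}\otimes a_{i3}$, with zero terms allowed, for which the functions $\rho_j(I)=\dim\operatorname{span}\{a_{ij}:i\in I\}$ satisfy
$$\min_I\big(|I^c|+\rho_j(I)+\rho_l(I)\big)\le\mu(T)\qquad(j\ne l),\tag{4}$$
$$\min_I\big(|I^c|+\rho_1(I)+\rho_2(I)+\rho_3(I)\big)\le\tfrac32\mu(T).\tag{5}$$

*Proof.* Choose $S$ attaining $\mu(T)$, and a shortest decomposition
$$T\oplus S=\sum_i(a_{i1}+a'_{i1})\otimes(a_{i2}+a'_{i2})\otimes(a_{i3}+a'_{i3}),$$
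where the primed vectors lie in the spaces of $S$. The unprimed vectors decompose $T$.

Let $I_1,I_2$ be disjoint sets, independent for $\rho_1,\rho_2$ respectively. For $j=1,2$, project mode $j$ onto the space of $S$ so that $a_{ij}\mapsto-a'_{ij}$ for $i\in I_j$. In mode 3, send the space of $T$ to zero. This maps $T\oplus S$ to $S$ and kills $|I_1|+|I_2|$ terms. Hence $|I_1|+|I_2|\le\mu(T)$.

The same holds for the other pairs of modes. It follows that three disjoint independent sets have total size at most $\frac32\mu(T)$. Now apply the matroid union theorem. ∎

### Proof of Theorem 3

For (b), the lower bound is (5). The upper bound follows from Theorem 2 and the inequality $\mu(T'+T'')\le r(T')+\mu(T'')$.

For (a), a general tensor has slice rank $n$, so $\mu(T)\le2n$. Suppose $\mu(T)<2n$. By (4), there are subspaces $A',B'\subseteq\mathbb F^n$ of codimensions $x,y$, with $\sigma=x+y\ge1$, such that $T$ is an element of $A'\otimes B'\otimes\mathbb F^n$ plus a tensor of rank at most $\sigma-1$. Such tensors lie in a variety of dimension at most
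$$(\sigma-1)(3n-2)+x(n-x)+y(n-y)+n(n-x)(n-y).$$
Its codimension is at least
$$\sigma(n^2-4n+2)+x^2+y^2-nxy+3n-2\ \ge\ \sigma\big(\tfrac12n^2-3n+2\big)+3n-2,$$
where we used $x^2+y^2\ge2xy$ and $xy\le n\sigma/2$. This is positive for $n\ge6$. For $n=5$ it equals $13-\sigma/2$, which is positive since $\sigma\le10$. ∎

### Reduction to a maximum rank problem

Define
$$E(q,s)=\max_{p\ge0}\big(M(p,q,s)-p\big).$$
This is nondecreasing in $q$ and $s$.

**Lemma 10.** Let $u=e-G(e)$. There are integers $0\le q,s\le u$ with
$$e\le2u-q-s+E(q,s).$$

*Proof.* Let $T$ attain $G(e)$, with $d=d(T)=d_1(T)$. Put $u_0=\mu(T)-d$, so that $u=u_0+(e-\operatorname{ex}(T))$.

In the notation of Lemma 9, the function $f(I)=|I^c|+\rho_1(I)-d$ is nonnegative and submodular. By (4) there are sets $I,J$ such that, with $q=\rho_2(I)$ and $s=\rho_3(J)$,
$$f(I)+q\le u_0,\qquad f(J)+s\le u_0.$$
In particular $q,s\le u_0\le u$. For $K=I\cap J$ we have $f(K)\le f(I)+f(J)\le2u_0-q-s$.

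The terms indexed by $K$ lie in a space of format $\rho_1(K)\times q\times s$. Hence
$$\operatorname{ex}(T)\le|K^c|+\rho_1(K)+E(q,s)-d\le2u_0-q-s+E(q,s).$$
Add $e-\operatorname{ex}(T)\ge0$ to the left side and twice this amount to the right. ∎

## 5. Maximum rank in format $p\times u\times u$ with $p\asymp u^{3/2}$

To estimate $E(u,u)$ we need a range of formats that (2) does not cover. We adapt the cancellation method of [BM]. That method perturbs a decomposition of the zero tensor, which here would cost $p$ extra terms, the same order as the term we want to determine. We avoid this loss by degenerating the slice space to a coordinate subspace instead of to zero.

For a set $\Gamma$ of matrix cells, $\mathbb F^\Gamma$ denotes the space of matrices supported on $\Gamma$. A *Young diagram* is a set of cells closed under decreasing either coordinate. Standard basis vectors are written $f_i$.

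Let $N$ be sufficiently large, and put
$$L=12N,\qquad g=N^2-14N+250.$$

**Lemma 11.** Let $\Lambda\subseteq[N]^2$ be a Young diagram with $L$ cells. For general $b_1,c_1,\dots,b_g,c_g\in\mathbb F^N$, the spaces
$$W_t=b_t\otimes\mathbb F^N+\mathbb F^N\otimes c_t+\operatorname{span}\{b_s\otimes c_s:s\le g\}$$
have the following properties.

(i) $W_t+\mathbb F^\Lambda=\mathbb F^{N\times N}$ for every $t$.

(ii) Whenever $\Gamma\subseteq\Lambda$ and $I\subseteq[g]$ have equal size, there are $w_t\in W_t\cap\mathbb F^\Lambda$, for $t\in I$, whose restrictions to $\Gamma$ form a basis of $\mathbb F^\Gamma$.

*Proof.* We first build a special configuration. The quadrant of cells with both indices greater than $N/2$ is disjoint from $\Lambda$. Each row or column meeting this quadrant contains at most $24$ cells of $\Lambda$.

The quadrant contains a square array of $\lfloor N/4\rfloor^2$ disjoint $2\times2$ blocks. Choose $L$ blocks from $49$ cyclic diagonals of this array, and let $\Theta$ be their union. Each row or column contains at most $98$ cells of $\Theta$.

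Number the chosen blocks, and the cells of $\Lambda$, by $1,\dots,L$. Suppose block $t$ has rows $i,i'$ and columns $j,j'$, and cell $t$ is $(k,l)$. Set $b_t=f_i$ and $c_t=f_j$. Use three indices greater than $L$, different for each $t$, for the rank-one matrices
$$x^0=f_{i'}\otimes f_{j'},$$
$$x^+=(f_{i'}+f_i+\varepsilon f_k)\otimes(f_{j'}+\varepsilon f_l),$$
$$x^-=(f_{i'}-\varepsilon f_k)\otimes(f_{j'}+f_j-\varepsilon f_l).$$

At $\varepsilon=0$, the $4L$ matrices chosen so far span $\mathbb F^\Theta$. So for $t\le L$, the space $W_t+\mathbb F^\Lambda$ contains all matrices supported on $\Lambda$, $\Theta$, row $i$ and column $j$. These sets cover at least $5L+2N-245$ cells, leaving at most $g-4L$ cells uncovered. A general choice of the remaining $g-4L$ rank-one matrices therefore makes (i) true for all $t\le L$.

This persists for small $\varepsilon\ne0$. Fix such an $\varepsilon$. Modulo $f_i\otimes\mathbb F^N+\mathbb F^N\otimes f_j$ we have
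$$x^++x^--2x^0\equiv2\varepsilon^2f_k\otimes f_l .$$
So $W_t$ contains the matrix unit of cell $t$.

We now pass to a general configuration. The space $W_t$ is the image of a linear map $\delta_t:\mathbb F^{2N+g}\to\mathbb F^{N\times N}$ that depends polynomially on the configuration. Let $\pi$ be the quotient map by $\mathbb F^\Lambda$. Condition (i) says that $\pi\delta_t$ is surjective, which is a Zariski open condition.

By Cramer's rule, at a point where $\pi\delta_t$ is surjective, any vector of its kernel extends to a kernel vector that depends rationally on the configuration and is regular at that point. For $t\le L$ we thus obtain rational functions $w_t\in W_t\cap\mathbb F^\Lambda$ that equal the matrix units at the special configuration.

If $I$ is the set of numbers of the cells of $\Gamma$, the determinant relevant to (ii) is nonzero at the special configuration, and hence at a general one. Permuting the $g$ indices gives (i) for each $t$, and (ii) for each $(\Gamma,I)$, on a nonempty Zariski open set. Intersect these finitely many sets. ∎

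**Proposition 12.** If $N$ is sufficiently large and $N\le10m$, then
$$M(gm,Nm,Nm)\le(N^2-2N+250)\,m^2 .$$

*Proof.* Put $p=gm$. The rank of a tensor is the least number of rank-one matrices whose span contains its slice space. It suffices to bound this number, written $r(W)$, for every $p$-dimensional space $W$ of $Nm\times Nm$ matrices.

**Step 1: degeneration.** Consider the Euclidean closure, in the Grassmannian, of the orbit of $W$ under invertible row and column operations. It contains a coordinate subspace: scale entry $(i,j)$ by $\tau^{iNm+j}$ and let $\tau\to0$. Among the coordinate subspaces $\mathbb F^\lambda$ in the closure, choose one minimizing $\sum_{(i,j)\in\lambda}(i+j)$.

Add $\tau$ times row $i$ to row $i-1$ and let $\tau\to\infty$. In the limit, each cell $(i,j)\in\lambda$ with $(i-1,j)\notin\lambda$ moves to $(i-1,j)$, and the other cells stay fixed. The same holds for columns. By minimality, $\lambda$ is a Young diagram.

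Since $r(W)$ is constant on the orbit, it suffices to prove the bound on a neighbourhood of $\mathbb F^\lambda$.

Divide the matrices into $m\times m$ blocks, so that $\mathbb F^{Nm\times Nm}=\mathbb F^{N\times N}\otimes\mathbb F^{m\times m}$. The blocks meeting $\lambda$ form a Young diagram. If block $(i,j)$ meets $\lambda$ and $i,j\ge2$, then block $(i-1,j-1)$ lies inside $\lambda$. So at most $2N+p/m^2\le12N$ blocks meet $\lambda$. Enlarge this set of blocks to a Young diagram $\Lambda$ of size $L$, and take $b_t,c_t,W_t$ from Lemma 11.

Let $\kappa$ be the set of cells that lie in blocks of $\Lambda$ but not in $\lambda$, so $|\kappa|=Lm^2-p$. Let $\omega$ be the set of cells outside the blocks of $\Lambda$.

**Step 2: a decomposition of zero.** This step follows [BM, §3]. With $\nu_s=(s,s^2,\dots,s^m)\in\mathbb F^m$, we have
$$\sum_{j,k\le m}\Big(\sum_{s\le m}s^{j+k}f_s\Big)\otimes f_j\otimes f_k-\sum_{s\le m}f_s\otimes\nu_s\otimes\nu_s=0 .$$
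Write this as $\sum_h\alpha_h\otimes\beta_h\otimes\gamma_h=0$, with $m^2+m$ terms. Since Vandermonde matrices are invertible, each of the families $(\alpha_h\otimes\beta_h)$, $(\alpha_h\otimes\gamma_h)$, $(\beta_h\otimes\gamma_h)$ spans $\mathbb F^m\otimes\mathbb F^m$.

Let $\Phi$ send $g(m^2+m)$ triples of vectors to the sum of their tensor products in
$$(\mathbb F^g\otimes\mathbb F^m)\otimes(\mathbb F^N\otimes\mathbb F^m)\otimes(\mathbb F^N\otimes\mathbb F^m).$$
Let $z_0$ consist of the triples $(f_t\otimes\alpha_h,\ b_t\otimes\beta_h,\ c_t\otimes\gamma_h)$. Then $\Phi(z_0)=0$. By the three spanning properties, the image of the differential at $z_0$ is
$$\sum_t\big(\mathbb F^g\otimes b_t\otimes c_t+f_t\otimes\mathbb F^N\otimes c_t+f_t\otimes b_t\otimes\mathbb F^N\big)\otimes(\mathbb F^m)^{\otimes3}=\bigoplus_t f_t\otimes W_t\otimes(\mathbb F^m)^{\otimes3}.$$

View a tensor as a list of $p$ slices indexed by $(t,s)\in[g]\times[m]$. This image consists exactly of the lists whose $(t,s)$-th slice lies in $W_t\otimes\mathbb F^{m\times m}$ for all $t,s$.

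Let $\Phi_\lambda$ and $\Phi_\omega$ be the $p\times p$ and $p\times|\omega|$ matrices whose rows are the slices of $\Phi$ restricted to $\lambda$ and to $\omega$. By Lemma 11(i), $\Phi_\omega$ is a submersion at $z_0$.

**Step 3: a tangent vector $\xi$ at $z_0$ with $d\Phi_\omega(\xi)=0$ and $d\Phi_\lambda(\xi)$ invertible.** For each position $y\in[m]^2$ within a block, let $\Gamma_y\subseteq\Lambda$ be the set of blocks whose cell at position $y$ lies in $\lambda$. Then $\sum_y|\Gamma_y|=p$ and $|\Gamma_y|\le L\le g$.

List the pairs $(t,s)$ in the order $(1,1),\dots,(g,1),(1,2),\dots,(g,m)$. Cut the list into consecutive segments of lengths $|\Gamma_y|$. Within a segment the values of $t$ are distinct.

For the segment belonging to $y$, take matrices $w_t$ from Lemma 11(ii) with $\Gamma=\Gamma_y$. For each $(t,s)$ in this segment, prescribe the $(t,s)$-th slice to be $w_t$ tensored with the matrix unit at $y$.

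By Step 2, the resulting list equals $d\Phi(\xi)$ for some $\xi$. It vanishes on $\omega$. After reordering rows and columns, its restriction to $\lambda$ is block diagonal with invertible blocks.

**Step 4: conclusion.** Near $z_0$, the set $\Phi_\omega^{-1}(0)$ is a manifold, and $\xi$ is tangent to it. Take a smooth curve $z(\tau)$ in this manifold through $z_0$ with velocity $\xi$. Then
$$\Phi_\lambda(z(\tau))=\tau\,d\Phi_\lambda(\xi)+O(\tau^2).$$
Fix a small $\tau\ne0$ and put $z_1=z(\tau)$. At $z_1$ the matrix $\Phi_\lambda$ is invertible, $\Phi_\omega$ vanishes, and $d\Phi_\omega$ is surjective.

The map $\Psi(z)=\Phi_\lambda(z)^{-1}\Phi_\omega(z)$ vanishes at $z_1$. Its differential there is $\Phi_\lambda(z_1)^{-1}d\Phi_\omega$, which is surjective. So the image of $\Psi$ contains a neighbourhood of $0$.

In the coordinates $(\lambda\mid\kappa\mid\omega)$, every $W$ near $\mathbb F^\lambda$ is the row space of a matrix $(I_p\mid Q_\kappa\mid Q_\omega)$ with $Q_\omega$ small. Choose $z$ with $\Psi(z)=Q_\omega$. Then $W$ is contained in the sum of $\mathbb F^\kappa$ and the slice space of $\Phi(z)$. Therefore
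$$r(W)\le g(m^2+m)+Lm^2-p=(g+L)m^2=(N^2-2N+250)m^2.\qquad∎$$

**Corollary 13.** $E(u,u)\le u^2-2\sqrt2\,u^{3/2}+O(u)$.

*Proof.* Let $u$ be large. Suppose first that $\frac12u^{3/2}\le p\le3u^{3/2}$. Put
$$m=\lfloor u^2/p\rfloor-64,\qquad N=\lfloor u/m\rfloor.$$
Both have order $\sqrt u$, and $N/m\le9+o(1)$. Also
$$gm\ge\frac{u^2}{m}-16u\ge p+\frac{64p^2}{u^2}-16u\ge p .$$
Apply Proposition 12 to an $Nm\times Nm$ corner of the slices, and use one matrix unit for each remaining cell. Since $Nm\ge u-m$,
$$M(p,u,u)\le u^2-2Nm^2+250m^2\le u^2-2um+252m^2=u^2-\frac{2u^3}{p}+O(u),$$
uniformly in $p$. Now use $2u^3/p+p\ge2\sqrt2\,u^{3/2}$.

For $p<\frac12u^{3/2}$, monotonicity in $p$ gives $M(p,u,u)\le u^2-4u^{3/2}+O(u)$. For $p>3u^{3/2}$, we have $M(p,u,u)-p\le u^2-3u^{3/2}$. ∎

## 6. Proof of Theorem 1

**(a), upper bounds.** Let $e\ge5$ and $u=e-G(e)$, and take $q,s$ from Lemma 10.

If $qs=0$, then $e\le2u$. Otherwise $M(p,q,s)\le q\min(p,s)$ gives $E(q,s)\le(q-1)s$, and so
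$$e\le2u-2+(q-2)(s-1).$$
In either case $e\ge5$ forces $u\ge3$, and then $e\le u^2-u$. This is the explicit upper bound. It also shows $u\ge\sqrt e$.

By Lemma 10 and Corollary 13,
$$e\le u^2-2\sqrt2\,u^{3/2}+O(u).$$
Taking square roots gives $\sqrt e\le u-\sqrt{2u}+O(1)$. Since $u\ge\sqrt e$, we obtain
$$u\ge e^{1/2}+\sqrt2\,e^{1/4}-O(1).$$

**(a), lower bound.** Put $z=\sqrt{2\sqrt e+1}$ and $u=1+\lceil\sqrt e+z\rceil$. Then $u\ge6$ and $u\ge(z+1)^2/2$. The latter gives $u-\sqrt{2u}\ge\sqrt e$. Set
$$p=\big\lceil\sqrt{2u^3}\,\big\rceil-2u,\qquad k=p+e.$$
Then $u\le p\le u^2$, and
$$k-1<\sqrt{2u^3}-2u+(u-\sqrt{2u})^2=u^2-\sqrt{2u^3}\le u^2-\frac{2u^3}{p+2u}=\frac{pu^2}{p+2u}.$$
Corollary 8 gives a tensor with $\operatorname{ex}(T)=e$ and $r(T)-\mu(T)\ge e-u$. This is the explicit lower bound. Since $u=e^{1/2}+\sqrt2\,e^{1/4}+O(1)$, it matches the asymptotic upper bound.

**(b).** For the lower bound, apply Corollary 8 with $p=u=d$ and $k=\lceil d^3/(3d-2)\rceil$. For the upper bound, use $H(d)\le M(d,d,d)$ and (2).

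**(c).** For large $k$, Corollary 8 with $p=u=\lceil\sqrt{3k}\rceil$ gives $D(k)\ge k-2\lceil\sqrt{3k}\rceil$.

Conversely, let $r(T)=k$ and $m=\mu(T)$. By (5),
$$k\le\tfrac32m+M(p,q,s)\qquad\text{for some }p+q+s\le\tfrac32m .$$
In particular $m\to\infty$ as $k\to\infty$.

Fix $\varepsilon>0$. Round $p/m$, $q/m$ and $s/m$ up to positive multiples of $\varepsilon$; only finitely many triples arise. By (2) and the inequality $abc/(a+b+c)\le(a+b+c)^2/27$,
$$k\le\frac{(3/2+3\varepsilon)^2}{27}\,m^2+O_\varepsilon(m^{3/2}).$$
As $\varepsilon$ is arbitrary, $k\le(\frac1{12}+o(1))m^2$. Hence $m\ge(2\sqrt3-o(1))\sqrt k$. ∎
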